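# A short proof of the Hu–Shi theorem on the cocenter of cyclotomic quiver Hecke algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Shi gave spanning sets, indexed by piecewise dominant sequences, for the cocenter of a cyclotomic quiver Hecke algebra and for its top and bottom graded components. We prove their theorem using only the basis theorem for quiver Hecke algebras and the polynomial representation of the nilHecke algebra. A single monic relation reduces the problem to the nilHecke case, over any field. The same relation gives their criterion for the algebra to be nonzero. No categorification theorem is used.

## 1. Introduction

### Notation

Let $K$ be a field and $(a_{ij})_{i,j\in I}$ a symmetrizable generalized Cartan matrix. Let $\alpha_i$ and $h_i$ be the simple roots and coroots. The invariant form satisfies $(\alpha_i,\alpha_i)\in2\mathbb Z_{>0}$ and $\langle h_i,\lambda\rangle=2(\alpha_i,\lambda)/(\alpha_i,\alpha_i)$.

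Fix polynomials $Q_{ij}(u,v)=Q_{ji}(v,u)$ over $K$ with $Q_{ii}=0$. For $i\ne j$, we require that $Q_{ij}$ involve only monomials $u^pv^q$ with $p(\alpha_i,\alpha_i)+q(\alpha_j,\alpha_j)=-2(\alpha_i,\alpha_j)$, and that the coefficient of $u^{-a_{ij}}$ be nonzero.

Let $\alpha$ be a sum of $n$ simple roots, and put $I^\alpha=\{\nu\in I^n:\sum_k\alpha_{\nu_k}=\alpha\}$. The quiver Hecke algebra $R_\alpha$ has generators $e(\nu)$ for $\nu\in I^\alpha$, $x_1,\dots,x_n$ and $\tau_1,\dots,\tau_{n-1}$. The $e(\nu)$ are orthogonal idempotents with sum $1$. The $x_k$ commute with them and with each other. The remaining relations are

$$
\begin{gathered}
\tau_ke(\nu)=e(s_k\nu)\tau_k,\qquad \tau_k\tau_j=\tau_j\tau_k\quad(|k-j|>1),\\
\tau_k^2e(\nu)=Q_{\nu_k\nu_{k+1}}(x_k,x_{k+1})e(\nu),\\
(\tau_kx_j-x_{s_k(j)}\tau_k)e(\nu)=\delta_{\nu_k,\nu_{k+1}}(\delta_{j,k+1}-\delta_{j,k})e(\nu),\\
(\tau_{k+1}\tau_k\tau_{k+1}-\tau_k\tau_{k+1}\tau_k)e(\nu)=\delta_{\nu_k,\nu_{k+2}}
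\frac{Q_{\nu_k\nu_{k+1}}(x_k,x_{k+1})-Q_{\nu_k\nu_{k+1}}(x_{k+2},x_{k+1})}{x_k-x_{k+2}}e(\nu).
\end{gathered}
$$

The grading is given by $\deg x_ke(\nu)=(\alpha_{\nu_k},\alpha_{\nu_k})$ and $\deg\tau_ke(\nu)=-(\alpha_{\nu_k},\alpha_{\nu_{k+1}})$. Concatenation gives a non-unital homomorphism $R_\beta\otimes R_\gamma\to R_{\beta+\gamma}$, written $u\otimes y\mapsto u\boxtimes y$.

Fix a dominant integral weight $\Lambda$, and set

$$
\kappa=\sum_\nu x_1^{\langle h_{\nu_1},\Lambda\rangle}e(\nu),\qquad
R^\Lambda_\alpha=R_\alpha/R_\alpha\kappa R_\alpha,\qquad
d_{\Lambda,\alpha}=2(\Lambda,\alpha)-(\alpha,\alpha),
$$

with $R_0^\Lambda=K$. The *cocenter* of an algebra $A$ is $\operatorname{Tr}(A)=A/[A,A]$.

The algebra $R_{b\alpha_i}$ is the nilHecke algebra $H_b$. We grade $H_b$ by $\deg x_k=1$ and $\deg\tau_k=-1$, so that degrees in $R_{b\alpha_i}$ are $(\alpha_i,\alpha_i)$ times degrees in $H_b$. Put $H_b^\ell=H_b/H_bx_1^\ell H_b$.

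Write $\nu\in I^\alpha$ in terms of its maximal runs, $\nu=i_1^{b_1}\cdots i_p^{b_p}$ with $b_r\ge1$ and $i_r\ne i_{r+1}$. Put

$$
\ell_r=\Big\langle h_{i_r},\ \Lambda-\sum_{s<r}b_s\alpha_{i_s}\Big\rangle .
$$

The sequence $\nu$ is *piecewise dominant* if $\ell_r\ge b_r$ for all $r$. In that case define

$$
Z(\nu)=z_{b_1,\ell_1}\boxtimes\cdots\boxtimes z_{b_p,\ell_p},
\qquad\text{where}\quad
z_{b,\ell}=\prod_{j=1}^{\min(b,\ell-b)}x_j^{\ell-2j+1}\in H_b .
$$

In such products the $r$-th factor is always read in $R_{b_r\alpha_{i_r}}$.

### Results

**Theorem A (Hu–Shi).** *Suppose $\operatorname{char}K=0$, and let $\nu$ range over the piecewise dominant sequences in $I^\alpha$.*

1. *The classes of the $Z(\nu)$ span $\operatorname{Tr}(R^\Lambda_\alpha)_{d_{\Lambda,\alpha}}$.*
2. *The classes of the $e(\nu)$ span $\operatorname{Tr}(R^\Lambda_\alpha)_0$.*
3. *The classes of the monomials $x_1^{t_1}\cdots x_n^{t_n}e(\nu)$, with $0\le t_j\le\ell_r-b_r$ for $j$ in the $r$-th run, span $\operatorname{Tr}(R^\Lambda_\alpha)$.*

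This is the main theorem of [HS1]: Theorem 4.13 of the June 2022 preprint, and Theorem 1.3 of the published version. The preprint has the weaker bound $t_j\le\ell_r-1$ in (3). We deduce Theorem A from the following reduction.

**Theorem B.** *Let $K$ be any field. For all $1\le b\le\ell$, choose a set $Y(b,\ell)\subset H_b$ of homogeneous elements whose classes span $\operatorname{Tr}(H_b^\ell)$. Then $\operatorname{Tr}(R_\alpha^\Lambda)$ is spanned by the classes of*

$$
y_1\boxtimes\cdots\boxtimes y_p,\qquad y_r\in Y(b_r,\ell_r), \tag{1.1}
$$

*where $i_1^{b_1}\cdots i_p^{b_p}$ ranges over the piecewise dominant sequences in $I^\alpha$.*

We also reprove the main application in [HS1]. Let $L(\Lambda)$ be the irreducible highest weight module of the Kac–Moody algebra, with highest weight vector $v_\Lambda$, and let $f_i$ be the Chevalley lowering operators.

**Theorem C (Hu–Shi).** *Over any field $K$, the following are equivalent:*

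- *(i) $R^\Lambda_\alpha\ne0$;*
- *(ii) $I^\alpha$ contains a piecewise dominant sequence;*
- *(iii) $\Lambda-\alpha$ is a weight of $L(\Lambda)$.*

*Moreover, $f_{\nu_n}\cdots f_{\nu_1}v_\Lambda\neq0$ for every piecewise dominant $\nu$.*

### Previous work and what is new

Shan, Varagnolo and Vasserot [SVV, Theorem 3.31] showed in characteristic $0$ that the cocenter lives in degrees $[0,d_{\Lambda,\alpha}]$. They used a loop algebra action.

The proof of Theorem A in [HS1] starts from the $\mathfrak{sl}_2$ commutation isomorphisms of Kang and Kashiwara [KK, Theorem 5.2], which are the core of the cyclotomic categorification theorem. It iterates these isomorphisms, with cases according to the sign of the weight, to obtain generators indexed by subdivisions of the runs. Several pages of commutator identities then reduce these generators. The sequel [HS2] obtains the degree bound and spanning sets over any field by adding further nilHecke calculations to this argument. I know of no simpler proof in the literature.

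The new contributions are the reduction in the form of Theorem B and the proofs below. They remove both the Kang–Kashiwara theorem and the commutator calculations. They also use no symmetrizing form, dimension formula or crystal. Theorem A follows from two lemmas and one induction.

Two ideas are borrowed.

- Filtering by the number of final letters $i$ is standard in the study of simple modules [CR, KL, LV]. Its geometric counterpart gives generators for the homology of quiver varieties [N, Proposition 12.3.2], [HMSW, §2].
- Lemma 2 is a version of an intertwiner calculation in [KK, §§4–5]. We need it only modulo the next step of the filtration, where it has a short direct proof.

### The two inputs

**Basis theorem** ([KL, Theorem 2.5], [R, Theorem 3.7]). For any choice of reduced expressions, the elements $\tau_wx_1^{t_1}\cdots x_n^{t_n}e(\nu)$, with $w\in\mathfrak S_n$, $t_j\ge0$ and $\nu\in I^\alpha$, form a basis of $R_\alpha$. In particular, the grading is bounded below and its components are finite-dimensional.

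**Polynomial representation** ([KL, §2.2], [B, Theorems 2.1 and 2.3]). The ring $\mathrm{Pol}=K[x_1,\dots,x_b]$ is free of rank $b!$ over $\mathrm{Sym}=\mathrm{Pol}^{\mathfrak S_b}$. Letting $x_k$ act by multiplication and $\tau_k$ by $f\mapsto(f-s_kf)/(x_{k+1}-x_k)$ identifies $H_b$ with $\operatorname{End}_{\mathrm{Sym}}(\mathrm{Pol})$. For the longest permutation $w_0$, the element $\tau_{w_0}$ acts by the classical operator [M, Chapter II]

$$
\partial f=\Delta^{-1}\sum_{w\in\mathfrak S_b}\operatorname{sgn}(w)\,wf,
\qquad \Delta=\prod_{r<s}(x_s-x_r).
$$

## 2. The nilHecke case

**Lemma 1.** *Let $b\ge1$, $\ell\ge0$ and $T=\operatorname{Tr}(H_b^\ell)$.*

*(a) $T$ is spanned by the classes $[x^\lambda\tau_{w_0}]$ with $\ell>\lambda_1>\dots>\lambda_b\ge0$. In particular, $T=0$ if $\ell<b$.*

*(b) If $\operatorname{char}K=0$ and $\ell\ge b$, then $T$ is spanned by the monomials in $x_1,\dots,x_b$ with all exponents at most $\ell-b$. Moreover, $[z_{b,\ell}]$ spans $T_{b(\ell-b)}$.*

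*Proof.* (a) Since $H_b$ is a matrix algebra over $\mathrm{Sym}$, the matrix trace identifies $\operatorname{Tr}(H_b)$ with $\mathrm{Sym}$. For $f\in\mathrm{Pol}$, the element $f\tau_{w_0}$ is the rank one operator $g\mapsto f\,\partial g$, so its trace is $\partial f$. The $\mathrm{Sym}$-linear map $\partial:\mathrm{Pol}\to\mathrm{Sym}$ is onto, because $\partial(x_2x_3^2\cdots x_b^{b-1})=1$.

Thus the classes $[x^\lambda\tau_{w_0}]$ span $\operatorname{Tr}(H_b)$, and they are alternating in $\lambda$. In the quotient $T$, such a class vanishes if some $\lambda_j\ge\ell$, since that exponent can be moved to the first position.

(b) Multiplication by $f$ has trace $\sum_wwf=\partial(f\Delta)$, as one sees from the Galois extension of fraction fields. Comparing traces gives

$$
b!\,[f\tau_{w_0}]=[\partial f],\qquad [f]=[f\Delta\tau_{w_0}].
$$

If all $\lambda_j<\ell$, then $\partial x^\lambda$ has degree at most $(\ell-1)-(b-1)$ in each variable. With (a), this proves the first assertion.

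Put $k=\min(b,\ell-b)$ and write $z_{b,\ell}=x^\zeta$. Its degree is $k(\ell-k)=b(\ell-b)$. By (a), this component of $T$ is spanned by the single class

$$\omega=[x_1^{\ell-1}x_2^{\ell-2}\cdots x_b^{\ell-b}\tau_{w_0}].$$

Expanding $\Delta$ gives

$$
[z_{b,\ell}]=\sum_\sigma\operatorname{sgn}(\sigma)\,[x^{\zeta+\sigma}\tau_{w_0}],
$$

where $\sigma$ runs over the rearrangements of $(0,1,\dots,b-1)$.

A term vanishes unless the entries of $\zeta+\sigma$ are distinct and less than $\ell$. This forces $\sigma_j=j-1$ for all $j\le k$. Indeed, suppose this holds at the positions before $j$. The earlier entries of $\zeta+\sigma$ are then $\ell-1,\dots,\ell-j+1$, so $(\ell-2j+1)+\sigma_j\le\ell-j$. On the other hand $\sigma_j\ge j-1$.

There remain $(b-k)!$ terms. They are equal, by alternation, because $\zeta_j=0$ for $j>k$. One of them has exponents $(\ell-1,\dots,\ell-k,\,k,\dots,b-1)$, which is a rearrangement of $(\ell-1,\dots,\ell-b)$. Hence $[z_{b,\ell}]=\pm(b-k)!\,\omega$. ∎

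## 3. One monic relation

Fix $i\in I$. In any $R_\alpha$, let $e_b$ be the sum of those $e(\nu)$ for which $\nu$ ends in at least $b$ letters $i$. Thus $e_0=1$, and $e_b=0$ for large $b$.

Fix also a sum $\beta$ of $m\ge0$ simple roots, and put

$$
N=\langle h_i,\Lambda\rangle,\qquad \ell=\langle h_i,\Lambda-\beta\rangle,\qquad
B=R^\Lambda_\beta/R^\Lambda_\beta e_1R^\Lambda_\beta .
$$

Let $b\ge1$ and $\alpha=\beta+b\alpha_i$. The subalgebra $S=R_\beta\boxtimes H_b\cong R_\beta\otimes H_b$ of $R_\alpha$ has identity $e_b$ and contains $e_{b+1}$. Call $w\in\mathfrak S_{m+b}$ a *shuffle* if it is increasing on $\{1,\dots,m\}$ and on $\{m+1,\dots,m+b\}$. By the basis theorem, $R_\alpha e_b=\bigoplus_w\tau_wS$, summed over shuffles.

A shuffle $w\ne1$ has $w(m)>m$. So $e_b\tau_we(\nu i^b)=0$ unless $\nu_m=i$; that is, $e_b\tau_we_b=e_b\tau_we_{b+1}$. This has two consequences. First,

$$
e_bR_\alpha e_b\subseteq S+R_\alpha e_{b+1}S. \tag{3.1}
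$$

Second, any $B\otimes H_b$-module $M$ is an $S$-module killed by $e_{b+1}$, so

$$
\operatorname{Ind}M:=R_\alpha e_b\otimes_SM=\bigoplus_w\tau_wM
\qquad\text{satisfies}\qquad e_b\operatorname{Ind}M=M. \tag{3.2}
$$

Now consider the following element of the cyclotomic ideal:

$$
\theta_b=\tau_m\cdots\tau_1\,\kappa\,\tau_1\cdots\tau_m\,e_b
=\tau_m\cdots\tau_1\,x_1^N\,\tau_1\cdots\tau_m\,e_b .
$$

It commutes with all the idempotents $e(\mu)$. By (3.1) for $b=1$, there is a polynomial $\widetilde F(t)\in R_\beta[t]$ such that

$$
\theta_b\in\widetilde F(x_{m+1})\,e_b+R_\alpha e_{b+1}S \tag{3.3}
$$

holds for $b=1$. Appending $b-1$ letters $i$ shows that (3.3) holds for every $b\ge1$. Let $F\in B[t]$ be the image of $\widetilde F$.

For $\nu\in I^\beta$ put

$$
D_\nu=\prod_{k:\,\nu_k=i}(t-x_k),\qquad G_\nu=\prod_{k:\,\nu_k\ne i}Q_{i\nu_k}(t,x_k).
$$

Set $D=\sum_\nu D_\nu e(\nu)$ and $G=\sum_\nu G_\nu e(\nu)$. Let $q$ be the coefficient of $\alpha_i$ in $\beta$.

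**Lemma 2.** *In $B[t]$ we have*

$$DFD=(-1)^q\,t^NG.$$

*Consequently, if $B\ne0$, then $\ell\ge0$ and $F$ has degree $\ell$, with leading coefficient in $K^\times$.*

*Proof.* Take $b=1$ and $V=\operatorname{Ind}B[t]$. This is an $(R_{\beta+\alpha_i},B[t])$-bimodule. By (3.2), $e_1V=B[t]$, and $x_{m+1}$ acts there as $t$. Fix $\nu\in I^\beta$ and let $v=e(\nu)\in B[t]\subseteq V$. By (3.3), $\theta_1v=Fe(\nu)$, and this element lies in $e(\nu)B[t]$.

Define the usual intertwiners by $\varphi_ke(\mu)=\tau_ke(\mu)$ if $\mu_k\ne\mu_{k+1}$, and otherwise by

$$
\varphi_ke(\mu)=(x_k\tau_k-\tau_kx_k)e(\mu)=\big(\tau_k(x_{k+1}-x_k)-1\big)e(\mu). \tag{3.4}
$$

In the polynomial representation of $H_2$, the element (3.4) is the transposition of the two variables. Together with the defining relations, this gives $\varphi_kx_j=x_{s_k(j)}\varphi_k$. It also shows that $\varphi_k^2e(\mu)$ equals $e(\mu)$ if $\mu_k=\mu_{k+1}$, and equals $Q_{\mu_k\mu_{k+1}}(x_k,x_{k+1})e(\mu)$ otherwise.

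We move the last letter $i$ to the front and back again. For $1\le k\le m+1$, put

$$
u_k=\varphi_k\cdots\varphi_mv,\qquad w_k=\varphi_{k-1}\cdots\varphi_1x_1^Nu_1 .
$$

Both vectors lie in $e(\nu_1,\dots,\nu_{k-1},i,\nu_k,\dots,\nu_m)V$. The properties of the intertwiners give

$$
x_ku_k=u_kt,\qquad x_ju_k=u_kx_j\ \ (j<k),\qquad x_kw_k=w_kt,\qquad w_{m+1}=t^NG_\nu e(\nu).
$$

We now replace each $\varphi_k$ by $\tau_k$. Each half of the trip contributes one factor $D_\nu$.

*Going left.* If $\nu_k\ne i$, then $u_k=\tau_ku_{k+1}$. If $\nu_k=i$, the second expression in (3.4) gives

$$u_k=\tau_ku_{k+1}(t-x_k)-u_{k+1}.$$

In this case $x_1^N\tau_1\cdots\tau_{k-1}$ kills $u_{k+1}$: it commutes with $\varphi_{k+1}\cdots\varphi_m$, and it kills $v$ by the cyclotomic relation in $B$. Applying these formulas for $k=1,\dots,m$ in turn yields

$$
w_1=x_1^Nu_1=x_1^N\tau_1\cdots\tau_m\,v\,D_\nu .
$$

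*Going right.* Put $p_k=\tau_m\cdots\tau_kw_k\in e_1V=B[t]$. Then $p_1=Fe(\nu)D_\nu$ and $p_{m+1}=w_{m+1}$. If $\nu_k\ne i$, then $p_{k+1}=p_k$. If $\nu_k=i$, the first expression in (3.4) gives

$$w_{k+1}=x_k\tau_kw_k-\tau_kw_kt.$$

Since $x_k$ commutes with $\tau_m\cdots\tau_{k+1}$, we get $p_{k+1}=(x_k-t)p_k$. Therefore

$$
t^NG_\nu e(\nu)=(-1)^qD_\nu\,Fe(\nu)\,D_\nu .
$$

Summing over $\nu$ proves the identity.

Finally, $D$ is monic of degree $q$. The polynomial $t^NG$ has degree $N-\sum_{\nu_k\ne i}a_{i\nu_k}=\ell+2q$. Its leading coefficient is a nonzero scalar, since the leading coefficient of $G_\nu$ depends only on $\beta$. Comparing leading terms gives the last assertion. ∎

Write $F=\sum_kc_kt^k$, and put $F(x_1)=\sum_kc_k\otimes x_1^k\in B\otimes H_b$.

## 4. Proofs of Theorems B and A

**Proof of Theorem B.** Set $Y(b,\ell)=\varnothing$ for $0\le\ell<b$. By Lemma 1(a), $Y(b,\ell)$ spans $\operatorname{Tr}(H_b^\ell)$ in this case too.

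We use induction on $n$, the case $n=0$ being trivial. Let $n>0$ and $A=R_\alpha^\Lambda$. Let $W\subseteq A$ be the span of $[A,A]$ and the elements (1.1). Fix $i$ and put $J_b=Ae_bA$. It suffices to prove

$$
J_b\subseteq W+J_{b+1}\qquad(b\ge1). \tag{4.1}
$$

Indeed, $J_b=0$ for large $b$, so (4.1) gives $J_1\subseteq W$. As $i$ varies, the idempotents $e_1$ sum to $1$, so $W=A$.

To prove (4.1), we may assume that $\beta=\alpha-b\alpha_i$ is a sum of simple roots, since otherwise $e_b=0$. Use the notation of §3. Concatenation induces a non-unital homomorphism $B\otimes H_b\to A/J_{b+1}$. By (3.3) it kills $F(x_1)$, so it factors through

$$
C=(B\otimes H_b)\big/\big(F(x_1)\big).
$$

We have $ae_ba'\equiv e_ba'ae_b$ modulo $[A,A]$. By (3.1), the image of $J_b$ in $\operatorname{Tr}(A/J_{b+1})$ is therefore contained in the image of $\operatorname{Tr}(C)$. If $B=0$ we are done, so assume $B\neq0$. Then $\ell\ge0$ by Lemma 2.

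*We claim that $\operatorname{Tr}(C)$ is spanned by the classes of $u\otimes y$, with $u\in B$ and $y\in Y(b,\ell)$.* Consider $u\otimes h$ with $h\in H_b$ homogeneous. By the choice of $Y(b,\ell)$, the element $h$ is a linear combination of elements of $Y(b,\ell)$, commutators $[h',h'']$, and products $h'x_1^\ell h''$, all homogeneous of the same degree as $h$.

The element $u\otimes[h',h'']=[u\otimes h',1\otimes h'']$ is a commutator. For the products, Lemma 2 gives, in $C$,

$$
u\otimes h'x_1^\ell h''=-c_\ell^{-1}\sum_{k<\ell}uc_k\otimes h'x_1^kh''.
$$

Here the second tensor factors on the right have smaller degree than $h$. The grading of $H_b$ is bounded below, so the claim follows by induction on $\deg h$.

The class of $u\otimes y$ depends only on the class of $u$ in $\operatorname{Tr}(B)$, which is a quotient of $\operatorname{Tr}(R^\Lambda_\beta)$. By induction on $n$, we may thus take $u$ to be an element (1.1) attached to a piecewise dominant $\mu\in I^\beta$.

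If $\mu$ ends in $i$, then $u=0$ in $B$. Otherwise, the last run of $\mu i^b$ is exactly $i^b$, and its parameter is $\ell$. Since $y\in Y(b,\ell)$, we have $\ell\ge b$. So $\mu i^b$ is piecewise dominant, and $u\boxtimes y$ is an element (1.1). This proves (4.1). ∎

**Proof of Theorem A.** For $\ell=\langle h_i,\Lambda-\beta\rangle$ we have

$$d_{\Lambda,\beta+b\alpha_i}-d_{\Lambda,\beta}=(\alpha_i,\alpha_i)\,b(\ell-b).$$

Hence, for each sequence $i_1^{b_1}\cdots i_p^{b_p}\in I^\alpha$,

$$
d_{\Lambda,\alpha}=\sum_r(\alpha_{i_r},\alpha_{i_r})\,b_r(\ell_r-b_r),
\qquad
\deg(y_1\boxtimes\cdots\boxtimes y_p)=\sum_r(\alpha_{i_r},\alpha_{i_r})\deg y_r. \tag{4.2}
$$

By Lemma 1(b), we may take $Y(b,\ell)$ to be the set of monomials with all exponents at most $\ell-b$. Theorem B then gives (3). The elements of degree $0$ in this homogeneous spanning set are the $e(\nu)$, which gives (2).

The set $Y(b,\ell)$ has exactly one element of the largest degree $b(\ell-b)$, namely $(x_1\cdots x_b)^{\ell-b}$. By Lemma 1(b), we may replace it by $z_{b,\ell}$. By (4.2), the elements (1.1) of degree $d_{\Lambda,\alpha}$ are then exactly the $Z(\nu)$. This gives (1). ∎

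**Remark.** Over any field, we may take $Y(b,\ell)$ to be the set in Lemma 1(a). Its degrees lie between $0$ and $b(\ell-b)$, and each extreme occurs once. So $\operatorname{Tr}(R_\alpha^\Lambda)$ lives in even degrees between $0$ and $d_{\Lambda,\alpha}$. Each extreme component is spanned by one explicit element for each piecewise dominant sequence. These conclusions were first obtained over arbitrary fields in [HS2].

## 5. Proof of Theorem C

**(ii)⇒(iii), and the last assertion.** The module $L(\Lambda)$ is integrable. By $\mathfrak{sl}_2$ theory, $f_i^b$ is injective on the weight space $L(\Lambda)_\lambda$ whenever $\langle h_i,\lambda\rangle\ge b$. Apply this to each run of $\nu$ in turn.

**(iii)⇒(ii).** We use induction on $n$, starting from the empty sequence. Let $\lambda=\Lambda-\alpha\ne\Lambda$ be a weight. Choose $i$ such that $\lambda+\alpha_i$ is a weight, and let $b\ge1$ be maximal such that $\lambda+b\alpha_i$ is a weight. The reflection $\lambda-\langle h_i,\lambda\rangle\alpha_i$ is also a weight. So $-\langle h_i,\lambda\rangle\le b$, that is, $\langle h_i,\lambda+b\alpha_i\rangle\ge b$.

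By induction there is a piecewise dominant $\mu\in I^{\alpha-b\alpha_i}$. It does not end in $i$: otherwise, deleting its last letter and using (ii)⇒(iii) would contradict the maximality of $b$. Hence $\mu i^b$ is piecewise dominant.

**(i)⇒(ii).** Choose $c\ge0$ such that $R_\alpha^\Lambda$ vanishes in degrees below $-c$. The ideal generated by the components of degree greater than $2c$ lies in positive degrees. The quotient by it is therefore a nonzero finite-dimensional algebra. After extending scalars to $\overline K$, this quotient maps onto a matrix algebra. Thus $\operatorname{Tr}(R_\alpha^\Lambda)\ne0$, and Theorem B gives (ii).

For the remaining implication we need one more lemma.

**Lemma 3.** *In the notation of §3, if $B\ne0$ and $1\le b\le\ell$, then $R^\Lambda_{\beta+b\alpha_i}\ne0$.*

*Proof.* The non-leading coefficients of $D$ and $G$ are homogeneous of positive degree. They are central in $B$, because they are invariant under simultaneous permutation of the $x_k$ and the $e(\nu)$. Let $B'$ be the quotient of $B$ by these elements. The lowest nonzero component of $B$ survives, so $B'\ne0$. By Lemma 2, $F=c_\ell t^\ell$ in $B'[t]$.

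The $H_b$-module $E=\mathrm{Pol}/\mathrm{Sym}_{>0}\mathrm{Pol}$ is nonzero. It is killed by $x_1^b$, as one sees by expanding $\prod_j(x_1-x_j)=0$. So $M=B'\otimes E$ is a nonzero $B\otimes H_b$-module killed by $F(x_1)$. By (3.3), $\theta_bM=0$ inside $V=\operatorname{Ind}M$.

We show that $e_bR_\alpha\kappa V=0$. Since $e_bV=M\ne0$, it will follow that $V/R_\alpha\kappa V$ is a nonzero $R^\Lambda_\alpha$-module.

Let $R'$ be the subalgebra of $R_\alpha$ generated by all the generators except $\tau_1$. It commutes with $\kappa$, and the basis theorem gives $R_\alpha=\sum_{k=1}^{m+b}\tau_{k-1}\cdots\tau_1R'$. Hence $e_bR_\alpha\kappa V$ is the sum of the spaces

$$
e_b\,\tau_{k-1}\cdots\tau_1\,\kappa\,\tau_wM,\qquad 1\le k\le m+b,\quad w\text{ a shuffle}. \tag{5.1}
$$

If $w(m+1)\ne1$, then $m\ge1$ and $w(1)=1$. In that case $\kappa$ commutes with $\tau_w$ and kills $M$, so (5.1) is zero.

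Suppose $w(m+1)=1$. Then $g=s_{k-1}\cdots s_1w$ is increasing on $\{1,\dots,m\}$. If $g$ does not fix $1,\dots,m$, then $g(m)>m$, and (5.1) is zero because $e_{b+1}M=0$. If $g$ fixes $1,\dots,m$, then $w=s_1\cdots s_m$ and $k>m$. In that case (5.1) equals $\tau_{k-1}\cdots\tau_{m+1}\theta_bM=0$. ∎

**(ii)⇒(i).** By induction on the number of runs, it suffices to prove the following: if $R_\gamma^\Lambda\ne0$ and $\langle h_i,\Lambda-\gamma\rangle\ge b'\ge1$, then $R^\Lambda_{\gamma+b'\alpha_i}\ne0$.

Let $c\ge0$ be maximal with $e_c\ne0$ in $R_\gamma^\Lambda$. Put $\beta=\gamma-c\alpha_i$ and $b=b'+c$. Since $e_{c+1}=0$ in $R^\Lambda_\gamma$, the map $u\mapsto u\boxtimes e(i^c)$ induces a homomorphism $B\to R_\gamma^\Lambda$. It sends $1$ to $e_c$, so $B\ne0$. Also

$$\ell=\langle h_i,\Lambda-\gamma\rangle+2c\ge b.$$

Lemma 3 now applies, and $\beta+b\alpha_i=\gamma+b'\alpha_i$. This completes the proof of Theorem C. ∎
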